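\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\fcal}{\mathcal{F}}

\newcommand{\problembox}[4]{%
  \par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
  \textsc{#1}\hfill\textbf{Parameter:} #4\\
  \textbf{Input:} #2\\
  \textbf{Question:} #3
  \end{minipage}}\par\medskip}

\title{Compact ILPs and WK[1] via a Single Pigeonhole Argument}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{integer linear programming, kernelization, WK[1]}
\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
A problem with parameter $k$ reduces in polynomial time to an integer linear
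program (ILP) with $\poly(k)$ constraints and $\poly(k)$-bit coefficients
exactly when it lies in the class WK[1]. Włodarczyk (IPEC 2025) derived this
theorem from three structural results about ILPs, a fixed-parameter algorithm,
and a simulation of random-access verifiers by Turing machines.

We prove the full theorem without any of these five tools. After rounding down
a basic solution of the linear relaxation, we look at the lexicographically
least way to correct it to an integral solution. One application of the
pigeonhole principle shows that this correction is both sparse and small, so a
nondeterministic Turing machine can write it on its tape and check it.
\end{abstract}

\section{Introduction}

When a parameterized problem has no polynomial kernel, one may still try to
preprocess it into a form that a solver handles well.
Włodarczyk~\cite{Wlodarczyk25} proposed integer linear programs (ILPs) with few
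constraints as such a form. He showed that the problems admitting this kind of
preprocessing make up the class WK[1] of Hermelin, Kratsch, Sołtys, Wahlström,
and Wu~\cite{HermelinKSWW15}, by proving that ILP feasibility is complete for
that class. We give a short and elementary proof of his completeness theorem.

\subparagraph*{Where is the difficulty?}
Hardness is immediate, because covering problems are ILPs. For membership, an
ILP with $m$ constraints and coefficients bounded by $\Delta$ must be turned
into a nondeterministic Turing machine that runs for $\poly(m,\log\Delta)$
steps. No such polynomial bounds the number of variables or the bit length of
the right-hand side. The machine may thus have no time to write down a
solution, or even the right-hand side itself.

\subparagraph*{What does the known proof use?}
The argument in~\cite{Wlodarczyk25}, which is the only one we are aware of,
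combines five tools:
\begin{enumerate}
  \item the integer Carathéodory theorem of Eisenbrand and
  Shmonin~\cite{EisenbrandS06}, to bound the support of a solution;
  \item a bound on the norm of a solution~\cite{JansenR19};
  \item the proximity theorem of Eisenbrand and
  Weismantel~\cite{EisenbrandW20}, based on the Steinitz lemma, to shrink the
  right-hand side;
  \item the fixed-parameter algorithm of Jansen and Rohwedder~\cite{JansenR19},
  to dispose of inputs that are very long compared with the parameter;
  \item a description of WK[1] by witness verification protocols, proved by
  passing from a RAM to a random-access Turing machine~\cite{GurevichS89},
  making its main tape read-only, and moving its address tape into the state
  space.
\end{enumerate}

\subparagraph*{Related work.}
Our counting argument merges two known ones. Comparing the sums of subsets of
columns is how Eisenbrand and Shmonin~\cite{EisenbrandS06} bound the support.
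Exchange arguments of this kind go back to Gomory~\cite{Gomory69}, and
lexicographically least solutions are used in, e.g.,~\cite{Klein22,RohwedderW24}.
Comparing lattice points that follow a line segment is how
Pottier~\cite{Pottier91} bounds the minimal solutions of a homogeneous system.
The proof in~\cite{EisenbrandW20} applies the same principle to a path supplied
by the Steinitz lemma.

Sparsity and proximity have been linked before. Lee, Paat, Stallknecht, and
Xu~\cite{LeePSX20} deduce proximity bounds from sparsity bounds. Aliev, Celaya,
and Henk~\cite{AlievCH23} and Aliev, Averkov, Jones, and
Oertel~\cite{AlievAJO26} control both quantities by the geometry of numbers,
applied to bodies such as a cube swept along a segment. These works give
sharper estimates than our \Cref{lem:short}, whose merit is its short proof.
Storing an instance in the states of a Turing machine is a technique
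from~\cite{HermelinKSWW15}.

\subsection{Our contribution}

An instance of \textsc{ILP Feasibility} consists of $A\in\zz^{m\times n}$ and
$b\in\zz^m$, and the question is whether some $x\in\zz^n_{\ge0}$ satisfies
$Ax\le b$. We write $\Delta(A)=\max_{i,j}|A_{ij}|$.

\begin{restatable}[Włodarczyk~\cite{Wlodarczyk25}]{theorem}{thmILP}
\label{thm:main}
The following two problems are \textup{WK[1]}-complete:
\begin{itemize}
  \item \textsc{ILP Feasibility} with parameter $m+\log\Delta(A)$;
  \item \textsc{ILP Feasibility} with parameter $m$, restricted to instances in
  which $\Delta(A)=1$ and $b$ is written in unary.
\end{itemize}
\end{restatable}

We rely on two facts, both of which the original proof needs as well: linear
programs can be solved in polynomial time, and the basic problems
of~\cite{HermelinKSWW15} are WK[1]-complete. Two changes make the five tools
above unnecessary.

First, we describe a solution as a correction to a rounded solution of the
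linear relaxation, and we take the lexicographically least correction. To it we
attach one set of lattice points, which is large if the correction has a large
entry or many non-zero entries. By minimality, this set maps injectively into a
small box. This one count replaces tools 1--3.

Second, our machine guesses the columns of the matrix themselves, and not their
indices. It never has to look anything up, and its number of steps does not
depend on the input length, not even logarithmically. Tool 5 served to simulate
the look-ups and tool 4 to absorb the logarithm, so both can be dropped.

\subparagraph*{Organization of the paper.}
\Cref{sec:prelim} fixes the notation and states the two cited facts.
\Cref{sec:ilp} contains the whole proof of \Cref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and we read $\log\Delta(A)$ as $0$ when $A=0$.
Inequalities between vectors and the rounding $\lfloor\cdot\rfloor$ are meant
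coordinatewise. We write $s\prec s'$ if the first non-zero entry of $s-s'$ is
negative. Every non-empty subset of $\zz^d_{\ge0}$ has a least element in this
\emph{lexicographic order}: minimize the first coordinate, then the second, and
so on.

\subparagraph*{Linear programming.}
We use the standard fact that a basic feasible solution of a linear program can
be found efficiently.

\begin{proposition}[{\cite{Khachiyan79}, see \cite[Chapters 13--14]{Schrijver86}}]
\label{prop:lp}
Given $A\in\zz^{m\times n}$ and $b\in\zz^m$, one can decide in polynomial time
whether $Az=b$ has a solution $z\in\rr^n_{\ge0}$ and, if so, compute a rational
one with at most $m$ non-zero entries.
\end{proposition}

\subparagraph*{Class WK[1].}
A \emph{polynomial parameter transformation} (PPT) is a polynomial-time
many-one reduction whose output parameter is bounded by a polynomial in the
input parameter. The class WK[1] is closed under PPTs, and completeness refers
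to these reductions. We need two of its complete problems.

\problembox{Exact Set Cover}
{a finite set $U$ and a family $\fcal$ of subsets of $U$}
{does some subfamily of $\fcal$ cover every element of $U$ exactly once?}
{$|U|$}

\problembox{Binary NDTM Halting}
{a single-tape nondeterministic Turing machine $M$ with a binary tape alphabet,
and an integer $k$}
{does some run of $M$ on the empty input halt within $k$ steps?}
{$k$}

\begin{proposition}[{\cite{HermelinKSWW15}, Theorem 3 of the arXiv version}]
\label{prop:wk}
\textsc{Exact Set Cover} and \textsc{Binary NDTM Halting} are
\textup{WK[1]}-complete.
\end{proposition}

\section{WK[1]-completeness of ILP}\label{sec:ilp}

In the lemma below, $p$ stands for a rounded fractional solution and $r$ for
the error that the rounding causes. We correct $p$ by removing a vector $u$ and
adding a vector $v$.

\begin{lemma}\label{lem:short}
Let $A\in\zz^{m\times n}$ have $\Delta=\Delta(A)\ge1$, and put
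$L=2m\lceil\log(6m\Delta)\rceil$. Let $p\in\zz^n_{\ge0}$ have at most $m$
non-zero entries, and let $r\in\zz^m$ satisfy $\|r\|_\infty\le m\Delta$.
Suppose that the system
\begin{equation}\label{eq:correction}
  A(v-u)=r,\qquad u\le p,\qquad u,v\in\zz^n_{\ge0}
\end{equation}
is feasible, and let $w=(u,v)$ be its lexicographically least solution. Then
$\|w\|_\infty<2^L$, and $v$ has at most $L$ non-zero entries.
\end{lemma}

\begin{proof}
Let $B=[\,-A\mid A\,]$, so that $Bw=r$. Let $t$ be the number of non-zero
entries of $v$, and define
\[
  S=\bigl\{\lfloor\lambda w\rfloor : 0\le\lambda\le1\bigr\}
  \;\cup\;
  \bigl\{(0,y) : y\in\{0,1\}^n,\ y\le v\bigr\}.
\]
Every $s\in S$ satisfies $0\le s\le w$. The $i$-th coordinate of
$\lfloor\lambda w\rfloor$ takes all the values $0,1,\dots,w_i$, so
$|S|>\|w\|_\infty$. The vectors $(0,y)$ show that $|S|\ge2^t$. Hence both
claims follow once we prove $|S|\le2^L$.

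\emph{The map $s\mapsto Bs$ is injective on $S$.}
Suppose that $s\prec s'$ are elements of $S$ with $Bs=Bs'$. Their first halves
both have the form $\lfloor\lambda u\rfloor$, possibly with $\lambda=0$, so
they are comparable coordinatewise. As $s\prec s'$, the first half of $s$ is at
most that of $s'$. Now consider $w'=w+s-s'$. It is non-negative because
$s'\le w$, its first half is at most $u\le p$, and $Bw'=r$. So $w'$
solves~\eqref{eq:correction} and $w'\prec w$, a contradiction.

\emph{Every $s\in S$ satisfies $\|Bs\|_\infty\le(2m+t)\Delta$.}
For $s=(0,y)$ the norm is at most $t\Delta$. For $s=\lfloor\lambda w\rfloor$ we
have $Bs=\lambda r-B(\lambda w-s)$. Since $u\le p$, the vector $\lambda w-s$
has at most $m+t$ non-zero entries, and they lie in $[0,1)$. So the norm is at
most $m\Delta+(m+t)\Delta$.

Thus $B$ maps $S$ injectively into the integer points of a box. Counting these
points, and using $1+x\le e^x$, $e^2<8$, and $2^t\le|S|$, we get
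\[
  |S|\le\bigl((4m+2t)\Delta+1\bigr)^m
  \le(6m\Delta)^m\Bigl(1+\frac{t}{3m}\Bigr)^m
  \le2^{L/2}e^{t/3}
  \le2^{L/2}\,2^{t/2}
  \le2^{L/2}|S|^{1/2}.
\]
Therefore $|S|\le2^L$.
\end{proof}

\thmILP*

\begin{proof}
The second problem is a special case of the first. It is therefore enough to
prove hardness of the second and membership of the first.

\emph{Hardness.}
Let $C$ be the element--set incidence matrix of an \textsc{Exact Set Cover}
instance $(U,\fcal)$. We may assume $C\ne0$, as otherwise the instance is
trivial. An exact cover exists if and only if some non-negative integer vector
$x$ satisfies $Cx\le\mathbf 1$ and $-Cx\le-\mathbf 1$. This ILP has $2|U|$
constraints, coefficients in $\{-1,0,1\}$, and right-hand sides $\pm1$. By
\Cref{prop:wk}, the second problem is WK[1]-hard.

\emph{Membership.}
We give a PPT from the first problem, with parameter $k$, to
\textsc{Binary NDTM Halting}. Add a slack variable to each constraint, and
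denote the resulting system again by $Ax=b$, $x\in\zz^n_{\ge0}$. Now
$\Delta=\Delta(A)\ge1$, and still $k=m+\log\Delta$. Let $a_1,\dots,a_n$ be the
columns of $A$, and let $L=2m\lceil\log(6m\Delta)\rceil=\Oh(k^2)$.

Apply \Cref{prop:lp}. If there is no non-negative real solution, output a fixed
no-instance. Otherwise we obtain a solution $z$ with at most $m$ non-zero
entries. Put
\[
  p=\lfloor z\rfloor,\qquad r=b-Ap=A(z-p).
\]
Then $p$ has at most $m$ non-zero entries and $\|r\|_\infty\le m\Delta$, as
\Cref{lem:short} requires. The ILP is feasible if and only
if~\eqref{eq:correction} is: a solution $x$ yields $(u,v)=(p,x)$, and a
solution $(u,v)$ yields $x=p-u+v$.

Let $I=\{i:p_i>0\}$ and $q_i=\min(p_i,2^L)$ for $i\in I$. We claim
that~\eqref{eq:correction} is feasible if and only if there are columns
$c_1,\dots,c_L$ of $A$, not necessarily distinct, and numbers
$\alpha_i,\beta_j\in\{0,\dots,2^L-1\}$ such that
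\begin{equation}\label{eq:check}
  \sum_{j=1}^{L}\beta_jc_j-\sum_{i\in I}\alpha_ia_i=r
  \qquad\text{and}\qquad
  \alpha_i\le q_i\quad\text{for all } i\in I.
\end{equation}
If~\eqref{eq:correction} is feasible, take $(u,v)$ from \Cref{lem:short}. Set
$\alpha_i=u_i$, list the pairs $(v_i,a_i)$ with $v_i>0$ as $(\beta_j,c_j)$, and
pad the list with pairs $(0,a_1)$. Conversely, collecting the coefficients of
repeated columns in the first sum turns~\eqref{eq:check} into a solution
of~\eqref{eq:correction}.

It remains to build a machine $M$ that guesses such columns and numbers and
tests~\eqref{eq:check}. It writes integers in binary, with digits, signs,
separators, and end markers coded by bit blocks of constant length. Each of
$r$, $a_i$, and $q_i$ then occupies $\Oh(L)$ bits. The machine works in four
phases.
\begin{enumerate}
  \item It prints $r$ and the pairs $(a_i,q_i)$ for $i\in I$. This is a fixed
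  string, printed with one state per bit.
  \item In each of $L$ rounds it prints a nondeterministically chosen column of
  $A$. For each round and each column, a path of $\Oh(L)$ states prints that
  column and leads to the end of the round.
  \item It prints $|I|+L$ nondeterministically chosen $L$-bit numbers
  $\alpha_i,\beta_j$.
  \item It tests whether the data on the tape satisfy~\eqref{eq:check}. It
  halts if they do, and loops forever otherwise.
\end{enumerate}
Since $|I|\le m\le L$, the first three phases take $\Oh(L^2)$ steps. The last
phase is integer arithmetic on the $\Oh(L^2)$ bits just written. One fixed
deterministic polynomial-time machine performs it for all instances. Hence
there is a fixed polynomial $g$ such that $M$ can halt within $g(L)$ steps if
the ILP is feasible, and cannot halt at all otherwise. The machine has
$\Oh(nL^2)$ states and can be constructed in polynomial time. As
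$g(L)=\poly(k)$, the map to $(M,g(L))$ is a PPT, and membership follows from
\Cref{prop:wk}.
\end{proof}

\section{Conclusion}

Once the linear relaxation is solved, feasibility of an ILP is certified by
$\Oh(m^2\log^2(2m\Delta))$ bits, however large $n$ and $b$ are. One count
proves this, and an ordinary Turing machine can guess and check the certificate.

The absence of upper bounds on the variables is essential for the exchange in
\Cref{lem:short}, since passing from $w$ to $w+s-s'$ may increase entries of
$v$. Our argument therefore does not decide whether ILP with $0/1$ variables
and few constraints lies in WK[1], a question left open in~\cite{Wlodarczyk25}.

\end{document}
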